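\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{microtype,amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand\phi\varphi
\newcommand\e{\mathrm{e}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\one{\mathbf{1}}
\newcommand\cG{\mathcal{G}}
\newcommand\cS{\mathcal{S}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cQ{\mathcal{Q}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}
\title[Iterated sums of prime factors]{Iterated sums of prime factors reach every prime $p\ge 5$ with positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A(n)$ be the sum of the prime factors of $n$, counted with multiplicity. Starting from any $n\ge 5$, iteration of $A$ comes to rest at a prime $p\ge 5$. In 1969, Lal observed numerically that the proportion of $n$ arriving at each prime appears to stabilize. We prove that it does: for every prime $p\ge5$ these $n$ have a positive asymptotic density, and the densities sum to $1$. We also prove central and local limit theorems for the number of steps, which is normally about $1.92\log\log n$ and is asymptotically independent of the final prime. The same holds for the sum of the distinct prime factors.
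\end{abstract}
\maketitle

\section{Introduction}
Let $A(n)=\sum_{p^k\parallel n}kp$ be the sum of the prime factors of $n$, counted with multiplicity. For $n>1$ we have $2\le A(n)\le n$, and $A(n)=n$ only when $n$ is prime or $n=4$. So the sequence $n,A(n),A(A(n)),\dots$ arrives at a fixed point $T(n)$, after $h(n)$ steps, say. For instance, $62\to33\to14\to9\to6\to5$, so that $T(62)=5$ and $h(62)=5$. If $n\ge5$, then $T(n)$ is a prime that is at least $5$. This iteration was studied in 1969 by Lal \cite{lal}, whose computations indicated that the proportion of $n\le x$ arriving at a given prime is nearly independent of $x$. The problem this raises is whether these proportions converge, and whether their limits are positive.

There is a simple reason to think so. For most $n$, the number $A(n)$ is very close to the largest prime factor of $n$, whose logarithmic size follows Dickman's law. If $A(n)$ behaves like a random integer of its size, then $\log\log$ of the iterates performs a random walk with negative steps, and such a walk forgets where it started.

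Several results support this picture for one application of $A$. Alladi and Erd\H{o}s \cite{AE} found the average order of $A(n)$ and showed that it is equidistributed modulo $2$, and Goldfeld \cite{goldfeld} treated every fixed modulus. For the sum $\beta(n)$ of the distinct prime factors, Pollack \cite{pollack} showed that $\beta(n)$ is squarefree, or abundant, as often as $n$ is, and that it is prime for $O(x/\log x)$ values of $n\le x$. Pollack and Troupe \cite{PT} proved an Erd\H{o}s--Kac law for the number of prime factors of $A(n)$ and of $\beta(n)$. These theorems each test $A(n)$ or $\beta(n)$ against a specific arithmetic property. An orbit requires an unbounded number of steps, and we know of no earlier proof that the set $\{n:T(n)=p\}$ has a density, or positive lower density, for any $p\ge5$.

Here we settle Lal's problem.

\begin{thm}\label{thm:density}
There are positive numbers $\delta_5,\delta_7,\delta_{11},\dots$ with sum $1$, and an absolute constant $c>0$, such that
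\[ \frac1x\#\{1<n\le x: T(n)\in\cS\}=\sum_{p\in\cS}\delta_p+O((\log x)^{-c}), \]
uniformly for $x\ge3$ and all sets $\cS$ of primes $p\ge5$.
\end{thm}

We also determine the distribution of the number of steps. With $\rho$ denoting Dickman's function, put
\[ m_j=\int_1^\infty\rho(u-1)(\log u)^j\frac{\dd u}{u},\qquad \mu=\frac1{m_1}\approx1.92,\qquad \sigma^2=\frac{m_2-m_1^2}{m_1^3}\approx0.75. \]

\begin{thm}\label{thm:height}
Fix a set $\cS$ of primes $p\ge5$ and a real number $u$. Write $\delta(\cS)=\sum_{p\in\cS}\delta_p$ and $\tau=\log\log x$. As $x\to\infty$,
\[ \frac1x\#\{1<n\le x:T(n)\in\cS,\ h(n)\le\mu\tau+u\sigma\sqrt\tau\}\to\frac{\delta(\cS)}{\sqrt{2\pi}}\int_{-\infty}^u\e^{-t^2/2}\dd t. \]
Moreover, uniformly in the integer $k$,
\[ \frac1x\#\{1<n\le x:T(n)\in\cS,\ h(n)=k\}=\frac{\delta(\cS)}{\sigma\sqrt{2\pi\tau}}\exp\left(-\frac{(k-\mu\tau)^2}{2\sigma^2\tau}\right)+o(\tau^{-1/2}). \]
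\end{thm}

The proofs begin, as in \cite{pollack,PT}, by separating the largest prime factor $P$ of $n=mP$, so that $A(n)=P+A(m)$. Thus $A(n)$ is distributed like the primes, blurred on the scale of the second largest prime factor of $n$. For each $\vartheta>0$, that scale is below $P^\vartheta$ for a positive proportion of $n$. The prime number theorem in almost all intervals of length $P^\vartheta$, on the other hand, is available to us only for $\vartheta>2/15$ \cite{GM}. We therefore do not try to show that $A(n)$ is evenly spread, and instead look two steps ahead. A function of $A(N)$ does not change when two prime factors of $N$ are exchanged for two other primes with the same sum. We combine this symmetry with Ramar\'e's identity and Parseval's formula, used in the manner of Matom\"aki and Radziwi\l\l\ \cite{MR}, to show that such functions cannot detect irregularities of the primes in short intervals. The outcome is a renewal equation. To obtain $\delta_p>0$ we must also follow very sparse sets through the iteration, and so we prove the basic estimate as a lower bound with an unusually small error term.

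Little is used about $A$ beyond its values at the primes. The last section extends both theorems to a class of additive functions that includes $\beta$.

For iterates of related functions, and random models for them, see \cite{EGPS,FKL,lamzouri,SW}.

\subsection*{Notation} The letter $p$, with or without subscripts, denotes a prime. The largest prime factor of $n$ is $P^+(n)$, with $P^+(1)=1$, and $\Psi(y,v)$ counts the $n\le y$ with $P^+(n)\le v$. We put $e(\alpha)=\e^{2\pi i\alpha}$ and $t_+=\max\{t,0\}$, and $\|\alpha\|$ is the distance from $\alpha$ to the nearest integer. The mean value of an arithmetic function $F$ up to $y$ is $M_F(y)=y^{-1}\sum_{n\le y}F(n)$. Implied constants are absolute unless stated otherwise, and $c$ is a positive constant that may vary between occurrences.

\section{Outline}\label{sec:outline}
Let $x$ be large and put $L=\log x$. Two standard estimates will be used repeatedly. The first \cite[Chapter III.5]{ten} is
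\begin{equation}\label{eq:smooth} \Psi(y,v)=y\rho\left(\frac{\log y}{\log v}\right)+O\left(\frac{y}{\log v}\right)\qquad(v\ge3,\ y\ge\log v). \end{equation}
The second \cite[Theorem 01]{HT} is that for multiplicative $g$ with $0\le g\le1$,
\begin{equation}\label{eq:meanvalue} M_g(y)\ll\exp\bigg(-\sum_{p\le y}\frac{1-g(p)}p\bigg). \end{equation}

For each positive integer $\ell$, let
\[ \cQ_1(\ell)=(\exp(\ell^{0.80}),\exp(\ell^{0.83})],\qquad \cQ_2(\ell)=(\exp(\ell^{0.83}),\exp(\ell^{0.86})]. \]
Let $\cG$ be the set of $n>1$ that have a prime factor in each of $\cQ_1(\lceil\log n\rceil)$ and $\cQ_2(\lceil\log n\rceil)$. No member of $\cG$ is a fixed point of $A$. Call an integer \textsf{suitable} if it has a prime factor in each of $(\exp(L^{0.81}),\exp(L^{0.82})]$ and $(\exp(L^{0.84}),\exp(L^{0.85})]$. Every suitable integer in $[x^{1/2},x]$ belongs to $\cG$. By \eqref{eq:meanvalue},
\begin{equation}\label{eq:suitable} \#\{m\le y:m\text{ not suitable}\}\ll yL^{-1/100}\qquad(y\ge\exp(L^{0.9})). \end{equation}
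In particular, $M_{\one_\cG}(x)=1-O(L^{-1/100})$.

The steps of our random walk have density
\[ \kappa(s)=\rho(\e^s-1)\qquad(s\ge0). \]
This function is nonincreasing, equals $1$ on $[0,\log2]$, and decays faster than any exponential. Since $u\rho'(u)=-\rho(u-1)$, it has integral $1$. Its moments are the $m_j$. Put $\epsilon=L^{-1/2000}$, and define
\[ K_x(s)=\begin{cases}(\kappa(s)-\epsilon)_+&\text{if }\epsilon\le s\le\log(1/\epsilon),\\0&\text{otherwise}.\end{cases} \]
Then $0\le K_x\le\kappa$, and with $c_0=1/3000$,
\begin{equation}\label{eq:mass} \int_0^\infty(\kappa(s)-K_x(s))\dd s\ll L^{-c_0}. \end{equation}
Everything rests on the following inequality, which is proved in \S\ref{sec:prop}.

\begin{prop}\label{prop:main}
Let $x$ exceed a certain absolute constant. Let $G$ be any function from the nonnegative integers to $[0,1]$, and put $F(n)=\one_\cG(n)G(A(n))$. Then
\[ \frac1x\sum_{\substack{n\le x\\n\in\cG}}F(A(n))\ge\int_0^\infty M_F(x^{\e^{-s}})K_x(s)\dd s-\exp(-L^{1/12}). \]
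\end{prop}

Since $G$ is arbitrary, this lower bound contains an asymptotic formula.

\begin{lem}\label{lem:twosided}
Suppose that $\Phi$ and $G$ are complex-valued functions on the nonnegative integers, bounded by $1$, with $\Phi(n)=G(A(n))$ for all $n\in\cG$. Then
\[ \frac1x\sum_{n\le x}\Phi(A(n))=\int_0^{\log L}M_\Phi(x^{\e^{-s}})\kappa(s)\dd s+O(L^{-c_0}). \]
\end{lem}

\begin{proof}
First let $0\le G\le1$, and apply Proposition \ref{prop:main} to $G$ and to $1-G$. The two left sides sum to at most $1$. By \eqref{eq:mass} and our estimate for $M_{\one_\cG}$, the two right sides sum to $1-O(L^{-c_0})$. So each inequality is an equality up to $O(L^{-c_0})$. By linearity, this approximate equality extends to complex $G$. The case $G=1$ shows that $n$ and $A(n)$ both lie in $\cG$ for all but $O(xL^{-c_0})$ values of $n\le x$. We may therefore replace the left side by $x^{-1}\sum_{n\le x}\Phi(A(n))$. On the right, replacing $M_F$ by $M_\Phi$ and then $K_x$ by $\kappa$ costs $O(L^{-c_0})$.
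\end{proof}

Now let $\cS$ be a set of primes $p\ge5$, and let $|\theta|\le\pi$. Put $\Phi(n)=\e^{i\theta h(n)}\one_\cS(T(n))$ for $n>1$, and $\Phi(0)=\Phi(1)=0$. For $n\in\cG$ we have $\Phi(n)=\e^{i\theta}\Phi(A(n))$. By Lemma \ref{lem:twosided}, the function $f_\theta(\tau)=M_\Phi(\exp(\e^\tau))$ satisfies
\[ f_\theta(\tau)=\e^{i\theta}\int_0^\tau f_\theta(\tau-s)\kappa(s)\dd s+r_\theta(\tau),\qquad r_\theta(\tau)\ll\e^{-c_0\tau}\qquad(\tau\ge0), \]
uniformly in $\theta$ and $\cS$. For each $\tau$, the value $r_\theta(\tau)$ is continuous in $\theta$. Iterating the equation gives
\[ f_\theta=r_\theta+U_\theta*r_\theta,\qquad\text{where}\qquad U_\theta=\sum_{j\ge1}\e^{ij\theta}\kappa^{*j}. \]

We estimate $U_\theta$ by the usual contour argument of renewal theory (compare \cite{stone}). The transform $\tilde\kappa(w)=\int_0^\infty\e^{-ws}\kappa(s)\dd s$ is entire, and it is $O(1/|w|)$ for $\Re w\ge-1$. Also $\tilde\kappa(0)=1$, $\tilde\kappa'(0)=-m_1$, and $|\tilde\kappa(w)|<1$ whenever $\Re w\ge0$ and $w\ne0$. Choose $c_1\in(0,c_0)$ so that $0$ is the only zero of $1-\tilde\kappa(w)$ with $\Re w\ge-c_1$. By Rouch\'e's theorem, there is a $\theta_0>0$ such that, for $|\theta|\le\theta_0$, the function $1-\e^{i\theta}\tilde\kappa(w)$ has exactly one zero $\lambda(\theta)$ in that half-plane. This zero is simple, and $|\lambda(\theta)|\le c_1/2$. For $\theta_0\le|\theta|\le\pi$, compactness provides a $c_2\in(0,c_1)$ such that there is no zero with $\Re w\ge-c_2$.

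The Laplace transform of $U_\theta-\e^{i\theta}\kappa$ is $\e^{2i\theta}\tilde\kappa^2/(1-\e^{i\theta}\tilde\kappa)$, which is $O(|w|^{-2})$ for large $|w|$. Move the line of the inversion integral to $\Re w=-c_1$ or $\Re w=-c_2$, according to the size of $\theta$. For $|\theta|\le\theta_0$ this gives
\[ U_\theta(\tau)=-\frac{\e^{\lambda(\theta)\tau}}{\e^{i\theta}\tilde\kappa'(\lambda(\theta))}+O(\e^{-c_1\tau}), \]
and otherwise it gives $U_\theta(\tau)\ll\e^{-c_2\tau}$. Convolving with $r_\theta$, we obtain
\begin{equation}\label{eq:renewal} f_\theta(\tau)=\begin{cases}C(\theta)\e^{\lambda(\theta)\tau}+O(\e^{-c_2\tau})&\text{if }|\theta|\le\theta_0,\\O(\e^{-c_2\tau})&\text{if }\theta_0<|\theta|\le\pi,\end{cases} \end{equation}
where
\[ C(\theta)=-\frac{1}{\e^{i\theta}\tilde\kappa'(\lambda(\theta))}\int_0^\infty r_\theta(s)\e^{-\lambda(\theta)s}\dd s. \]
By dominated convergence, $C(\theta)$ is continuous.

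Take $\theta=0$, so that $\lambda(\theta)=0$. Then \eqref{eq:renewal} says that $\{n:T(n)\in\cS\}$ has a density $\delta(\cS)=C(0)$, which is approached with error $O(L^{-c_2})$ uniformly in $\cS$. No $n\le y$ has $T(n)>y$, and so $\delta(\{p:p>y\})\ll(\log y)^{-c_2}$. Hence the finitely additive function $\delta$ is countably additive. This proves Theorem \ref{thm:density}, apart from the positivity of the $\delta_p$.

Expanding the relation $\log\tilde\kappa(\lambda(\theta))=-i\theta$ gives
\[ \lambda(\theta)=i\mu\theta-\tfrac12\sigma^2\theta^2+O(|\theta|^3). \]
So for fixed real $\xi$, \eqref{eq:renewal} yields $\e^{-i\mu\xi\sqrt\tau}f_{\xi/\sqrt\tau}(\tau)\to\delta(\cS)\e^{-\sigma^2\xi^2/2}$. L\'evy's continuity theorem now gives the first half of Theorem \ref{thm:height}. The proportion in the second half is $\frac1{2\pi}\int_{-\pi}^\pi f_\theta(\tau)\e^{-ik\theta}\dd\theta$. We may assume that $\theta_0$ is so small that $\Re\lambda(\theta)\le-\sigma^2\theta^2/4$ for $|\theta|\le\theta_0$. Insert \eqref{eq:renewal}, substitute $\theta=\xi/\sqrt\tau$, and apply dominated convergence. The stated formula follows, uniformly in $k$.

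We turn to positivity. Fix a prime $p\ge5$, let $\cB=\{n>1:T(n)=p\}$, and let $F=\one_{\cB\cap\cG}$. We need a weak lower bound to get started.

\begin{lem}\label{lem:seed}
There is a constant $C=C(p)$ such that $M_F(x)\ge\exp(-C(\log L)^2)$ for all large $x$.
\end{lem}

Assume this for the moment, and write $f(\tau)=M_F(\exp(\e^\tau))$. An integer $n>1$ belongs to $\cB$ exactly when $A(n)$ does. So Proposition \ref{prop:main}, with $G=\one_\cB$ and $x=\exp(\e^\tau)$, gives
\begin{equation}\label{eq:super} f(\tau)\ge\int_0^\infty f(\tau-s)K_x(s)\dd s-\exp(-\e^{\tau/12}). \end{equation}
Let $\tau_0$ be large, and set $b=\exp(-C\tau_0^2)$ and $\gamma=c_0/2$. We claim that
\[ f(\tau)\ge f_*(\tau):=\frac b2\left(1+\e^{-\gamma(\tau-\tau_0/2)}\right)\qquad(\tau\ge\tau_0/2). \]
For $\tau\le\tau_0$ this follows from Lemma \ref{lem:seed}. For $\tau>\tau_0$, use $\e^{\gamma s}\ge1+\gamma s$, together with \eqref{eq:mass} and the bound $\int sK_x(s)\dd s\ge1/5$, to find that
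\[ \int_0^\infty f_*(\tau-s)K_x(s)\dd s\ge f_*(\tau)+\frac b2\left(\frac\gamma5\e^{-\gamma\tau}-O(\e^{-c_0\tau})\right)\ge f_*(\tau)+\exp(-\e^{\tau/12}). \]
The support of $K_x$ lies in $[\e^{-\tau/2000},\tau/2]$. Hence \eqref{eq:super} extends the claim to all $\tau$, by induction in steps whose length is bounded below on bounded ranges. It follows that $\delta_p\ge b/2>0$.

\begin{proof}[Proof of Lemma \ref{lem:seed}]
We first show that if $x$ is large and $x^{1/20}\le N\le x^{1/4}$, then
\begin{equation}\label{eq:preimages} \#\{n\le x:n\in\cG,\ A(n)=N\}\ge\frac{x}{NL^4}. \end{equation}
Let $y=x/N^3$. By \eqref{eq:smooth} and \eqref{eq:suitable}, there are $\gg y$ suitable integers $k\in(y/L,y/3]$ with $3\nmid k$ and $P^+(k)\le x^{1/40}$. For each of them, let $k'$ be whichever of $k$ and $3k$ makes $N-A(k')$ odd. Then $A(k')\le2Lx^{1/40}\le N/2$. By Vinogradov's three primes theorem \cite[Chapter 26]{dav}, there are $\gg N^2/L^3$ representations $N-A(k')=p_1+p_2+p_3$. Only $O(N^2/L^4)$ of these have a repeated prime or a prime below $N/L^4$. For each of the others, $n=k'p_1p_2p_3$ is a suitable integer in $[x/L^{13},x]$ with $A(n)=N$. Each $n$ arises at most $6$ times, and \eqref{eq:preimages} follows.

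The set $\cB$ is infinite: any $N\in\cB$ can be written as $2i+3j$ with $i,j\ge0$, and then $2^i3^j$ is a larger member of $\cB$. Fix a large $N_0\in\cB$. By \eqref{eq:preimages}, we have $M_F(x)\ge x^{-1/3}$ for $N_0^4\le x\le N_0^{20}$. For larger $x$, summing \eqref{eq:preimages} over $N\in\cB\cap[x^{1/20},x^{1/4}]$ gives
\[ M_F(x)\ge L^{-4}\big(M_F(x^{1/4})-x^{-1/5}\big). \]
By induction, $M_F(x)\ge L^{-5}M_F(x^{1/4})\ge x^{-1/3}$ for all $x>N_0^{20}$. Applying the first of these inequalities $O(\log L)$ times proves the lemma.
\end{proof}

\section{Completion of the proofs of Theorems \ref{thm:density} and \ref{thm:height}: Proof of Proposition \ref{prop:main}}\label{sec:prop}
We need three lemmas. The first is a hybrid exponential sum estimate, obtained by classical methods. We will use the following form of the Vinogradov--Vaughan bound \cite[Chapter 25]{dav}: if $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$, then
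\begin{equation}\label{eq:vaughan} \sum_{n\le Y}\Lambda(n)e(\alpha n)\ll\big(Yq^{-1/2}+Y^{5/6}+(Yq)^{1/2}\big)(\log Y)^4. \end{equation}

\begin{lem}\label{lem:hybrid}
Let $\ell$ be large and $Z=\exp(\ell^{1/10})$. If $\exp(\ell^{4/5})\le Y\le\e^\ell$ and $Z^{11}\le|t|\le\e^\ell$, then uniformly for real $\alpha$,
\[ \sum_{p\le Y}p^{it}e(\alpha p)\ll Y/Z. \]
\end{lem}

\begin{proof}
By partial summation, it is enough to prove that
\[ S:=\sum_{n\le Y}\Lambda(n)n^{it}e(\alpha n)\ll Y/Z \]
for $\exp(\frac12\ell^{4/5})\le Y\le\e^\ell$. Choose a reduced fraction $a/q$ with $q\le Y/Z^4$ and $|\alpha-a/q|\le Z^4/qY$.

Suppose that $q\le Z^4$. Expanding $e(an/q)$ in Dirichlet characters and summing by parts,
\[ S\ll\ell^2+Z^8\max_{\chi\bmod q}\ \max_{Y'\le Y}\bigg|\sum_{n\le Y'}\Lambda(n)\chi(n)n^{it}\bigg|. \]
The Vinogradov--Korobov theorem \cite[\S9.5]{mont} says that $L(s,\chi)\ne0$ when $|\Im s|\ge10$ and
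\[ \Re s\ge1-\frac{c}{\log q+(\log|\Im s|)^{2/3}(\log\log|\Im s|)^{1/3}}. \]
Hence $(L'/L)(s-it,\chi)\ll\ell^2$ for $\Re s\ge1-\ell^{-0.67}$ and $|\Im s|\le Z^{10}$. For $Y'\ge Y/Z^{10}$, apply Perron's formula, truncated at height $Z^{10}$, and move the contour to $\Re s=1-\ell^{-0.67}$. This shows that the inner sum is $O(Y\ell^2/Z^{10})$, a bound that is trivial for smaller $Y'$. So $S\ll Y/Z$.

Suppose instead that $q>Z^4$. Apply Vaughan's identity with both parameters equal to $Y^{1/3}$. In the bilinear sum, the factor $n^{it}$ is absorbed into the coefficients. So that sum obeys the bound in \eqref{eq:vaughan}, which is $O(Y\ell^4/Z^2)$. The linear sums are $O(Y\ell^2/Z^2)$, provided that
\begin{equation}\label{eq:typeI} \sum_{N<r\le N'}r^{it}e(\alpha'r)\ll N/Z^2 \end{equation}
whenever $\exp(\frac18\ell^{4/5})\le N\le N'\le2N$ and $|\alpha'|\le\frac12$.

Write the summand in \eqref{eq:typeI} as $e(\psi(r))$, so that $|\psi^{(k)}(r)|\asymp_k\lambda_k:=|t|/N^k$ for $k\ge2$. Van der Corput's estimate \cite[Theorems 5.9 and 5.13]{titch} bounds the sum by
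\[ O_k\big(N\lambda_k^{1/(2^k-2)}+N^{1-2^{2-k}}\lambda_k^{-1/(2^k-2)}\big). \]
For $|t|\le N^{3/2}$, take $k=2$ to get $O(N^{3/4}+N|t|^{-1/2})$. For $N^{k-3/2}<|t|\le N^{k-1/2}$ with $k\in\{3,4,5\}$, we get $O(N^{59/60})$. For $|t|>N^{9/2}$, put $R=|t|/2\pi$. Then $R\ge N^4$, and $2^{-j^3}R\le r^j|\psi^{(j)}(r)|/j!\le2^{j^3}R$ for all $j\ge1$. Under these conditions Vinogradov's estimate \cite[Theorem 8.25]{IK} bounds the sum by
\[ O\big(N\exp(-2^{-18}(\log N)^3/(\log R)^2)\big)=O\big(N\exp(-c\ell^{2/5})\big). \]
So \eqref{eq:typeI} holds in every case.
\end{proof}

The next lemma is where we exchange pairs of primes having the same sum. It replaces the prime number theorem in short intervals.

\begin{lem}\label{lem:exchange}
Let $F$ be as in Proposition \ref{prop:main}. Let $X$ be large, let $I\subset[X,2X]$ be an interval, and let $a$ and $H$ be integers with $0\le a\le X$ and $\exp((\log X)^{0.9})\le H\le X^{1/2}$. Put $\bar F(n)=H^{-1}\sum_{j=1}^HF(n+j)$. Then
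\[ \sum_{p\in I}\bar F(p+a)=\sum_{v\in I\cap\mathbb Z}\frac{\bar F(v+a)}{\log v}+O\big(X\exp(-\tfrac12(\log X)^{1/10})\big). \]
\end{lem}

\begin{proof}
Put $\xi(v)=\one_{v\text{ prime}}-1/\log v$ for $v\in I$, and $\xi(v)=0$ otherwise. The difference between the two sums is $\sum_nF(n)W(n)$, where $W(n)=H^{-1}\sum_{j=1}^H\xi(n-a-j)$. Extend $W$ to the real line by linear interpolation. After discarding $O(H)$ values of $v$ and splitting $I$ into $O(1)$ intervals, we may assume that $W$ is supported in $(\e^{\ell-1},\e^\ell]$, for an integer $\ell=\log X+O(1)$. Let $Z=\exp(\ell^{1/10})$, and write $\cQ_i$ for $\cQ_i(\ell)$.

We have $|W|\le1$ and $|W'|\le2/H$. By the prime number theorem, $\int_0^yW\ll X\exp(-c\sqrt\ell)$ for all $y$. Put $w(u)=\e^{u-\ell}W(\e^u)$. Then $|w|\le1$ and $w'\ll X/H$. The Fourier transform
\[ \hat w(t)=\int w(u)\e^{-itu}\dd u=\e^{-\ell}\int W(y)y^{-it}\dd y \]
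satisfies, by integration by parts and Parseval's formula,
\begin{equation}\label{eq:what} \hat w(t)\ll(1+|t|)\e^{-c\sqrt\ell},\qquad\int|\hat w(t)|^2\dd t\ll1,\qquad\int_{|t|>\e^\ell}|\hat w(t)|^2\dd t\ll H^{-2}. \end{equation}
Since $\sum_nF(n)W(n)=\e^\ell\sum_nF(n)w(\log n)/n$, it suffices to show that the last sum is $O(\ell^2/Z)$.

Let $\omega_i(m)$ count the primes of $\cQ_i$ that divide $m$. For $n\in(\e^{\ell-1},\e^\ell]$ we have Ramar\'e's identity
\[ F(n)=\sum_{\substack{n=mp_1p_2\\p_1\in\cQ_1,\ p_2\in\cQ_2}}\frac{G(A(m)+p_1+p_2)}{(\omega_1(m)+1)(\omega_2(m)+1)}, \]
unless $n$ is divisible by the square of a prime in $\cQ_1\cup\cQ_2$. There are $O(X\exp(-\ell^{0.8}))$ such exceptions, and for them both sides lie in $[0,1]$. So they may be ignored. Split each $\cQ_i$ into $O(\ell)$ intervals $J_i\subset(Y_i,2Y_i]$, where $Y_i$ is the left endpoint of $J_i$. We show that each pair $J_1,J_2$ contributes $O(1/Z)$.

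The coefficient in Ramar\'e's identity depends on $p_1$ and $p_2$ only through $j=p_1+p_2$. So the contribution of $J_1,J_2$ is, in absolute value, at most
\[ \sum_{j\le4Y_2}\sum_m\frac{|w_j(\log m)|}m,\qquad\text{where}\qquad w_j(u)=\sum_{\substack{p_1+p_2=j\\p_i\in J_i}}\frac{w(u+\log p_1p_2)}{p_1p_2}. \]
Each $w_j$ is supported on an interval of bounded length, on which $\e^u\asymp X/Y_1Y_2$. As $w'\ll X/H$ and $\sum_{p_i\in J_i}1/p_i\ll1$, we may replace each sum on $m$ by $\int|w_j(u)|\dd u$, with a total error of $O(Y_1Y_2/H)=O(1/Z)$.

Put $S_i(t,\alpha)=\sum_{p\in J_i}p^{-1+it}e(\alpha p)$. By the Cauchy--Schwarz inequality and Parseval's formula, first in $u$ and then in $j$,
\begin{align*}
\bigg(\sum_j\int|w_j(u)|\dd u\bigg)^2&\ll Y_2\int|\hat w(t)|^2\sum_j\bigg|\sum_{\substack{p_1+p_2=j\\p_i\in J_i}}(p_1p_2)^{-1+it}\bigg|^2\dd t\\
&=Y_2\int|\hat w(t)|^2\int_0^1|S_1(t,\alpha)S_2(t,\alpha)|^2\dd\alpha\dd t\\
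&\ll\int|\hat w(t)|^2\sup_\alpha|S_1(t,\alpha)|^2\dd t.
\end{align*}
In the last step we used $\int_0^1|S_2|^2\dd\alpha=\sum_{p\in J_2}p^{-2}\ll1/Y_2$. We always have $S_1\ll1$. For $Z^{11}\le|t|\le\e^\ell$, Lemma \ref{lem:hybrid} and partial summation give $S_1\ll1/Z$. So by \eqref{eq:what}, the final integral is $O(Z^{-2})$.
\end{proof}

The third lemma will let us pass from $F$ to $\bar F$. From here on, put
\[ H=\lceil\exp(L^{0.9})\rceil,\qquad E=\exp(L^{0.998}),\qquad D=\exp(L^{1/2}). \]

\begin{lem}\label{lem:halasz}
If $z,v\in[E,x]$ and $\|\alpha\|\ge\exp(-L^{0.94})$, then
\[ \sum_{\substack{m\le z\\P^+(m)\le v}}e(\alpha A(m))\ll zL^{-1/100}\log L. \]
\end{lem}

\begin{proof}
Hal\'asz's theorem \cite[Chapter III.4]{ten} states that for multiplicative $g$ with $|g|\le1$,
\[ M_g(z)\ll(1+\Delta)\e^{-\Delta}+L^{-1/2},\qquad\text{where}\quad\Delta=\min_{|t|\le L}\sum_{p\le z}\frac{1-\Re(g(p)p^{-it})}p. \]
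We take $g(m)=e(\alpha A(m))\one_{P^+(m)\le v}$, so that $g(p)=e(\alpha p)$ for $p\le E$. It suffices to prove that $\Delta\ge\frac1{100}\log L-O(1)$. Let $|t|\le L$.

Suppose first that no fraction $a/q$ with $q\le L^{20}$ lies within $L^{20}\exp(-L^{0.95})$ of $\alpha$. For every $Y$ with $L^{0.95}\le\log Y\le L^{0.96}$, Dirichlet's theorem then supplies an approximation in \eqref{eq:vaughan} with $L^{20}<q\le Y/L^{20}$. So the sum there is $O(YL^{-6})$. By partial summation, the sum of $e(\alpha p)p^{-1-it}$ over $L^{0.95}<\log p\le L^{0.96}$ is bounded. These primes contribute $\frac1{100}\log L+O(1)$ to the sum defining $\Delta$.

Now suppose that there is such a fraction, in lowest terms. Our assumption on $\|\alpha\|$ forces $q\ge2$. By the Siegel--Walfisz theorem,
\[ \Re\sum_{L^{0.9}<\log p\le L^{0.94}}\frac{e(\alpha p)}{p^{1+it}}=\frac{c_q(1)}{\phi(q)}\int_{L^{0.9}}^{L^{0.94}}\cos(ts)\frac{\dd s}s+O(1), \]
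where the Ramanujan sum $c_q(1)$ is the M\"obius function of $q$. Since $q\ge2$, the factor in front lies in $[-1,\frac12]$. The integral lies between $-O(1)$ and $\frac4{100}\log L$. So these primes contribute at least $\frac2{100}\log L-O(1)$.
\end{proof}

We can now prove Proposition \ref{prop:main}. Divide $(1,\infty)$ into \textsf{boxes} $(V,V^+]$, where $V$ runs over the powers of $1+1/L$ and $V^+=V(1+1/L)$. Fix a box $I=(V,V^+]$ with
\begin{equation}\label{eq:range} \log V\ge L^{0.999}\qquad\text{and}\qquad\log(x/V)\ge L^{0.999}. \end{equation}
Let $\Sigma(I)$ be the sum of $F(A(n))$ over those $n\le x$ in $\cG$ with $P^+(n)\in I$. We will show that
\begin{equation}\label{eq:goal} \frac{\Sigma(I)}x\ge\frac{\big(\rho(L/\log V-1)-\epsilon/2\big)_+}{V\log V}\sum_{N\in I}F(N)-O(\exp(-L^{1/11})). \end{equation}

By a \textsf{cell} we mean four boxes $I_i=(V_i,V_i^+]$, with $I_1=I$, for which
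\[ V_{i+1}\le V_i/D\quad(1\le i\le3),\qquad V_4\ge E,\qquad z:=\frac{x}{V_1^+V_2^+V_3^+V_4^+}\ge E. \]
To a cell we attach the following functions on $\mathbb Z$. Let $\pi_i$ be the indicator function of the primes in $I_i$. By the prime number theorem, there are $\Pi_i\asymp V_i/(L\log V_i)$ of these primes. Let $\nu(a)$ count the $m\le z$ with $P^+(m)\le V_4$ and $A(m)=a$. Let $\nu^*(a)$ count those among them that are suitable and exceed $z/L$. By \eqref{eq:suitable},
\begin{equation}\label{eq:nustar} \|\nu-\nu^*\|_1\ll zL^{-1/100}. \end{equation}
If $p_i\in I_i$ and $m$ is counted by $\nu^*$, then $n=p_1p_2p_3p_4m$ is a suitable integer in $[x^{1/2},x]$, and so $n\in\cG$. This $n$ determines the cell, the $p_i$ and $m$. Hence
\begin{equation}\label{eq:cells} \Sigma(I)\ge\sum_{\text{cells}}\sum_NF(N)\,(\pi_1*\pi_2*\pi_3*\pi_4*\nu^*)(N). \end{equation}

Let $g=H^{-1}\one_{\{1,\dots,H\}}$. Our next task is to replace $\nu^*$ by $\nu*g$, with an error that is small at every $N$. An interval of length $Y\ge2$ contains $O\big((N/\phi(N))Y/(\log Y)^2\big)$ primes $p$ for which $N-p$ is also prime, by the upper bound sieve \cite[Chapter 2]{HR}. Apply this to $I_{i+1}$, and note that $\log V_i/\log V_{i+1}\le L^{0.002}$. We find that
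\begin{equation}\label{eq:sieve} \|\pi_i*\pi_{i+1}\|_\infty\ll\frac{\Pi_i\Pi_{i+1}}{V_i/L}\,L^{0.002}\log L\qquad(i=1,3). \end{equation}

The Fourier transform of $\nu-\nu*g$ is $O(zL^{-1/100}\log L)$ at every frequency $\alpha$. For $\|\alpha\|\ge\exp(-L^{0.94})$ this is Lemma \ref{lem:halasz}. For the other $\alpha$, it holds because the transform of $g$ is $1+O(H\|\alpha\|)$. Since $A(m)\le2LP^+(m)$ for $m\le x$, the function $\pi_3*\pi_4*(\nu-\nu*g)$ is supported on an interval of length $O(V_3/L)$. By Cauchy--Schwarz, Parseval, and the case $i=3$ of \eqref{eq:sieve},
\begin{align*}
\|\pi_3*\pi_4*(\nu-\nu*g)\|_1&\ll(V_3/L)^{1/2}\,\big(zL^{-1/100}\log L\big)\,\|\pi_3*\pi_4\|_2\\
&\ll\Pi_3\Pi_4\,zL^{-0.009}(\log L)^{3/2}.
\end{align*}
Combining this with \eqref{eq:nustar} and the case $i=1$ of \eqref{eq:sieve},
\[ \|\pi_1*\pi_2*\pi_3*\pi_4*(\nu^*-\nu*g)\|_\infty\ll\frac{\Pi_2\Pi_3\Pi_4\,z}{\log V}\,L^{-0.007}(\log L)^{5/2}. \]
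The sum of $\Pi_2\Pi_3\Pi_4z$ over all cells is at most $(x/V)(\sum_{p\le x}1/p)^3\ll(x/V)(\log L)^3$. Also, each of the fivefold convolutions is supported in $(V,V^++O(V/D)]$.

Let $\cC$ be the set of integers $k=p_2p_3p_4m$, taken over all cells, with $p_i\in I_i$ and $m$ counted by $\nu$. Each $k\in\cC$ arises once, and satisfies $k\le x/V$ and $A(k)\ll V/D$. From \eqref{eq:cells} and the estimates above,
\begin{equation}\label{eq:smoothed} \Sigma(I)\ge\sum_{k\in\cC}\sum_{p\in I}\bar F(p+A(k))-O\bigg(\frac{xL^{-0.006}}{V\log V}\sum_{N\in I}F(N)+\frac xD\bigg). \end{equation}
Apply Lemma \ref{lem:exchange} with $X=V$ and $a=A(k)$. Shifting $I$ by $A(k)+j$, where $1\le j\le H$, changes only $O(V/D)$ of its integers. So for each $k\in\cC$,
\begin{equation}\label{eq:eachk} \sum_{p\in I}\bar F(p+A(k))\ge\frac1{\log V^+}\sum_{N\in I}F(N)-O(V\exp(-L^{1/11})). \end{equation}

It remains to count $\cC$. Put $y=x/V$. An integer $k\le y$ with $P^+(k)\le V$ belongs to $\cC$ if it meets the following conditions, in which prime factors are counted with multiplicity:
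\begin{enumerate}
\item[(i)] $k\le y(1+1/L)^{-4}$;
\item[(ii)] $k$ has at least four prime factors exceeding $2E$;
\item[(iii)] $k$ has no prime factor in $(V/4D,V]$;
\item[(iv)] $k$ has no two prime factors $p,p'$ with $2E<p\le p'\le4Dp$.
\end{enumerate}
Indeed, we can then take $p_2,p_3,p_4$ to be the three largest prime factors of $k$. Condition (i) fails for $O(y/L)$ integers $k\le y$. For (ii), apply \eqref{eq:meanvalue} to the completely multiplicative function that is $1/10$ at primes exceeding $2E$ and $1$ at the other primes. This shows that (ii) fails for $O(y(\log E/\log y)^{0.9})=O(yL^{-0.0009})$ integers. By Mertens' theorem, (iii) and (iv) fail for $O(y\log L\log D/\log E)=O(yL^{-0.4})$ integers. So by \eqref{eq:smooth},
\[ \#\cC\ge\frac xV\big(\rho(L/\log V-1)-O(L^{-0.0009})\big). \]
Insert this and \eqref{eq:eachk} into \eqref{eq:smoothed}. Since $L^{-0.0009}=o(\epsilon)$ and $\Sigma(I)\ge0$, we obtain \eqref{eq:goal}.

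Finally, we sum over $I$. Write $s(y)=\log(L/\log y)$, so that $\kappa(s(y))=\rho(L/\log y-1)$. Using the bound $M_F(y)\le y^{-1}\sum_{y/D<N\le y}F(N)+1/D$,
\[ \int_0^\infty M_F(x^{\e^{-s}})K_x(s)\dd s\le\sum_{N}F(N)\int_N^{ND}\frac{K_x(s(y))}{y^2\log y}\dd y+\frac1D. \]
If $K_x(s(y))\ne0$, then $\log y\ge\epsilon L$ and $\log(x/y)\ge\epsilon L/2$. So every $N$ that contributes lies in a box $(V,V^+]$ satisfying \eqref{eq:range}. For $N\le y\le ND$, the quantities $L/\log y$ and $L/\log V$ differ by at most $\epsilon/2$. As $|\rho'|\le1$, the inner integral is at most
\[ \frac{\big(\rho(L/\log V-1)-\epsilon/2\big)_+}{V\log V}. \]
Summing \eqref{eq:goal} over the $O(L^2)$ boxes that satisfy \eqref{eq:range} now gives Proposition \ref{prop:main}. With that, Theorems \ref{thm:density} and \ref{thm:height} are proved.

\begin{rmk}
The argument gives no usable numerical values for the $\delta_p$. Nor does it give the average order of $h(n)$, since our exceptional sets of density $O(L^{-c})$ could in principle contain integers with $h(n)$ as large as a constant times $L$.
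\end{rmk}

\section{Other additive functions}
The values of $A$ at higher prime powers played only a minor part above. We record a class of functions for which the proofs apply.

\begin{prop}\label{prop:general}
Let $f$ be an integer-valued additive function with $p\le f(p^k)\le kp$ for all primes $p$ and all $k\ge1$. Then the orbit under $f$ of every $n>1$ arrives at a fixed point, which is a prime or $4$. Define $T(n)$ and $h(n)$ accordingly. There are numbers $\delta_t\ge0$, indexed by these fixed points and with sum $1$, for which the asymptotic formulas of Theorems \ref{thm:density} and \ref{thm:height} hold for every set $\cS$ of fixed points. The constants $\mu$ and $\sigma$ are unchanged. Moreover, $\delta_t>0$ if and only if $T(n)=t$ for infinitely many $n$.
\end{prop}

\begin{proof}
The first assertion follows from $2\le f(n)\le A(n)\le n$, which also shows that $\cG$ contains no fixed point. Apart from this, we used only four properties of $A$. The first is $A(p)=p$, and the second is $A(m)\le2LP^+(m)$ for $m\le x$. Both hold for $f$. The third is additivity, which was only ever applied to coprime factors: in Ramar\'e's identity, in Lemma \ref{lem:halasz}, in the cells, and in the proof of \eqref{eq:preimages}. The fourth is that the set $\cB$ in Lemma \ref{lem:seed} is infinite. That is now the hypothesis under which positivity is claimed, and it is clearly necessary.
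\end{proof}

\subsection{The sum of the distinct prime factors} Proposition \ref{prop:general} applies to $\beta(n)=\sum_{p\mid n}p$, whose fixed points are the primes. Since $\beta(p^k)=p$ for all $k$, infinitely many orbits arrive at each prime. So for every prime $p$, now including $2$ and $3$, the integers whose orbit under $\beta$ ends at $p$ have a positive asymptotic density, and these densities sum to $1$. The number of steps obeys the same central and local limit theorems as for $A$.

\begin{thebibliography}{EGPS90}

\bibitem[AE77]{AE}
K.~Alladi and P.~Erd\H{o}s, \emph{On an additive arithmetic function}, Pacific J. Math. \textbf{71} (1977), 275--294.

\bibitem[Dav00]{dav}
H.~Davenport, \emph{Multiplicative number theory}, third ed., Graduate Texts in Mathematics, vol.~74, Springer, New York, 2000.

\bibitem[EGPS90]{EGPS}
P.~Erd\H{o}s, A.~Granville, C.~Pomerance, and C.~Spiro, \emph{On the normal behavior of the iterates of some arithmetic functions}, Analytic number theory (Allerton Park, IL, 1989), Progr. Math., vol.~85, Birkh\"auser, Boston, 1990, pp.~165--204.

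\bibitem[FKL10]{FKL}
K.~Ford, S.V. Konyagin, and F.~Luca, \emph{Prime chains and Pratt trees}, Geom. Funct. Anal. \textbf{20} (2010), 1231--1258.

\bibitem[GM24]{GM}
L.~Guth and J.~Maynard, \emph{New large value estimates for Dirichlet polynomials}, arXiv:2405.20552.

\bibitem[Gol17]{goldfeld}
D.~Goldfeld, \emph{On an additive prime divisor function of Alladi and Erd\H{o}s}, Analytic number theory, modular forms and $q$-hypergeometric series, Springer Proc. Math. Stat., vol.~221, Springer, Cham, 2017, pp.~297--309.

\bibitem[HR74]{HR}
H.~Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, London, 1974.

\bibitem[HT88]{HT}
R.R. Hall and G.~Tenenbaum, \emph{Divisors}, Cambridge Tracts in Mathematics, vol.~90, Cambridge Univ. Press, Cambridge, 1988.

\bibitem[IK04]{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Colloquium Publications, vol.~53, Amer. Math. Soc., Providence, RI, 2004.

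\bibitem[Lal69]{lal}
M.~Lal, \emph{Iterates of a number-theoretic function}, Math. Comp. \textbf{23} (1969), 181--183.

\bibitem[Lam07]{lamzouri}
Y.~Lamzouri, \emph{Smooth values of the iterates of the Euler phi-function}, Canad. J. Math. \textbf{59} (2007), 127--147.

\bibitem[Mon94]{mont}
H.L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conference Series in Mathematics, vol.~84, Amer. Math. Soc., Providence, RI, 1994.

\bibitem[MR16]{MR}
K.~Matom\"aki and M.~Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. (2) \textbf{183} (2016), 1015--1056.

\bibitem[Pol14]{pollack}
P.~Pollack, \emph{Some arithmetic properties of the sum of proper divisors and the sum of prime divisors}, Illinois J. Math. \textbf{58} (2014), 125--147.

\bibitem[PT21]{PT}
P.~Pollack and L.~Troupe, \emph{Sums of proper divisors follow the Erd\H{o}s--Kac law}, arXiv:2106.10756.

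\bibitem[Sto65]{stone}
C.~Stone, \emph{On moment generating functions and renewal theory}, Ann. Math. Statist. \textbf{36} (1965), 1298--1301.

\bibitem[SW17]{SW}
S.~Shekatkar and T.A. Wong, \emph{Shifts of the prime divisor function of Alladi and Erd\H{o}s}, arXiv:1710.10875.

\bibitem[Ten15]{ten}
G.~Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, third ed., Graduate Studies in Mathematics, vol.~163, Amer. Math. Soc., Providence, RI, 2015.

\bibitem[Tit86]{titch}
E.C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, second ed., revised by D.R. Heath-Brown, Oxford Univ. Press, New York, 1986.

\end{thebibliography}
\end{document}
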